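\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HM}{\overline{HM}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A formula for the cobordism maps on $\HM$, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the map induced by an arbitrary cobordism on $\HM$, the monopole counterpart of $HF^\infty$. Over $\Z$, its matrix coefficients are Chern numbers of a Dirac index bundle. Over $\R$, it is the map on cup homology, corrected by the exponential of a $2$-form and a $4$-form which are read off from the cohomology ring of the cobordism.

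There are three applications. We answer the monopole version of a naturality question of Faulkner Valiente and Miller Eismeier; in particular, over $\R$ the mapping class group actions on $\HM$ and cup homology agree for every $3$-manifold. We prove that the integral cobordism maps are homotopy invariants. Finally, we show that the Torelli group acts trivially on $\HM(\Sigma_g\times S^1;\Z)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a closed oriented $3$-manifold with a torsion spin$^c$ structure $\fs$. The simplest of its monopole Floer groups is $\HM_*(Y,\fs)$, a graded $\Z[U,U^{-1}]$-module built from reducible solutions alone \cite{KM}. It is abstractly isomorphic to the Heegaard Floer group $HF^\infty$ \cite{KLT}. The maps which cobordisms induce on it underlie the Floer-theoretic proofs of Donaldson's diagonalization theorem and Fr\o yshov's inequality.

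This functor has an elementary model. The triple cup product is an alternating $3$-form $\omega_Y$ on $H^1(Y;\Z)$, and Mark's \emph{cup homology} $HC_*(Y;R)$ is the homology of $\Lambda^*H^1(Y;\Z)\otimes R[U,U^{-1}]$ with differential $\iota_{\omega_Y}U^{-1}$ \cite{Mark}. The exterior algebra here is the homology of the torus $\T_Y=H^1(Y;\R)/H^1(Y;\Z)$. A spin$^c$ cobordism $(W,\ft):Y\to Y'$ gives restriction maps
\[\T_Y\xleftarrow{\ i\ }\T_W\xrightarrow{\ j\ }\T_{Y'},\qquad i^*\omega_Y=j^*\omega_{Y'}.\]
One sets $HC(W,\ft)=U^m j_*i^!$ if $b^+(W)=0$, and $HC(W,\ft)=0$ otherwise. Here $i^!$ is the umkehr map, and $m$ is the integer which gives this map the same degree as $\HM(W,\ft)$.

The groups $\HM_*$ have been computed. Kronheimer and Mrowka identified them abstractly with cup homology in characteristic zero \cite[\S35.1]{KM}, and Lin and Miller Eismeier found an explicit complex over $\Z$ \cite{LM1}. Less is known about the maps. They vanish when $b^+(W)>0$ \cite[Proposition 27.2.4]{KM}. When $b^+(W)=0$, Lin and Miller Eismeier determined the \emph{associated graded} map with respect to a filtration, in terms of $HC(W,\ft)$ \cite{LM2}.

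Faulkner Valiente and Miller Eismeier asked whether the Floer functor is naturally isomorphic to cup homology on a suitable cobordism category \cite[Question 1]{FM}. Using an integral Lefschetz decomposition, they showed that for $HF^\infty(-;\mathbb F_2)$ this fails already for diffeomorphisms of $\Sigma_4\times S^1$. They suggested that the cobordism maps have higher terms, invisible to the cohomology ring and tied to the geometry of Dirac operators.

We compute all of these terms. Over $\R$ the answer is a closed formula, which turns out to involve only the cohomology ring and $c_1(\ft)$. Let $V\subset H^2(W;\R)$ be the subspace of classes which vanish on $\partial W$. Choose any linear projection $p:H^2(W;\R)\to V$, and write $x\cdot y$ for the intersection number of $p(x)$ and $p(y)$. Define alternating forms on $H^1(W;\R)$ by
\begin{equation}\label{eq:forms}
\beta(a,b)=\tfrac12\,c_1(\ft)\cdot ab,\qquad
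\gamma(a,b,c,d)=\tfrac13\,(ab\cdot cd-ac\cdot bd+ad\cdot bc).
\end{equation}

\begin{theorem}\label{thm:real}
There are $\R[U]$-module isomorphisms $\Theta_Y:\HM_*(Y,\fs;\R)\to HC_*(Y;\R)$, one for each $(Y,\fs)$, such that for every cobordism with $b^+(W)=0$,
\[\Theta_{Y'}\circ\HM(W,\ft)\circ\Theta_Y^{-1}
=U^m\,j_*\circ\exp\big(\iota_\beta U^{-1}+\iota_\gamma U^{-2}\big)\circ i^!.\]
\end{theorem}

This follows from a description of the functor over any ring. Let $\G_Y$ be the space of pairs $(B,K)$, where $B\in\T_Y$ and $K$ is a perturbation making the Dirac operator $D_B+K$ invertible. A cobordism carries a family of Fredholm operators parametrized by $\G_Y\times_{\T_Y}\T_W\times_{\T_{Y'}}\G_{Y'}$. Given cycles $z$ in $\G_Y$ and $z'$ in $\G_{Y'}$, we may evaluate the total Chern class of minus its index bundle on their fiber product. This gives a number $I_W(z,z')$; see Definition \ref{def:pairing}.

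\begin{theorem}\label{thm:integral}
For every commutative ring $R$ there are surjections, compatible with change of coefficients,
\[\Psi:H_*(\G_Y;R)\to\HM_*(Y,\fs;R),\qquad \Psi^\vee:H_*(\G_Y;R)\to\HM^*(Y,\fs;R).\]
If $b^+(W)=0$ and $\ell\ge0$, then
\begin{equation}\label{eq:main}
\big\langle\Psi^\vee(z'),\,U^\ell\,\HM(W,\ft)\,\Psi(z)\big\rangle=\pm I_W(z,z')
\end{equation}
for all homogeneous $z,z'$ for which the two classes on the left lie in the same degree.
\end{theorem}

An integral Floer class is determined by its pairings with cohomology classes modulo $N$, for all $N$. Thus \eqref{eq:main} for the product cobordism identifies $\ker\Psi$, and \eqref{eq:main} in general identifies every cobordism map over $\Z$, with no filtration and no extension problem.

Our first application answers the naturality question for $\HM$.

\begin{theorem}\label{thm:natural}
The functors $\HM$ and $HC$ compare as follows.
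\begin{enumerate}[label=(\alph*)]
\item Over $\R$, the isomorphisms $\Theta_Y$ are natural for every cobordism with $b^-(W)=0$, and so for all diffeomorphisms and rational homology cobordisms. In particular, the mapping classes preserving $\fs$ act on $\HM_*(Y,\fs;\R)$ through their action on $H^1(Y;\Z)$.
\item On the full spin$^c$ cobordism category, the two functors are not naturally isomorphic over any nonzero ring.
\end{enumerate}
\end{theorem}

Next, the higher terms do not see the smooth structure, even integrally.

\begin{theorem}\label{thm:homotopy}
Let $W_0,W_1:Y\to Y'$ be cobordisms, and let $h:W_1\to W_0$ be a homotopy equivalence which is the identity on the boundary. There is a bijection $\ft_0\mapsto\ft_1$ of spin$^c$ structures, preserving their restrictions to the boundary and satisfying $c_1(\ft_1)=h^*c_1(\ft_0)$, for which $\HM(W_1,\ft_1)=\pm\HM(W_0,\ft_0)$ over $\Z$.
\end{theorem}

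Finally, we return to the example of \cite{FM}. There the mapping class group of $\Sigma_g$ is shown to act through $\mathrm{Sp}(2g,\Z)$ on the two outer terms of a short exact sequence. In the monopole theory this holds on the whole group.

\begin{theorem}\label{thm:torelli}
The Torelli group of $\Sigma_g$ acts trivially on $\HM_*(\Sigma_g\times S^1,\fs_0;\Z)$, where $\fs_0$ is the torsion spin$^c$ structure.
\end{theorem}

\begin{remark}
These are theorems about the monopole theory. Transferring them to $HF^\infty$ requires an isomorphism of the two theories as functors, which we neither prove nor use. We also do not address the conjecture in \cite{FM} that the integral groups are abstractly isomorphic to cup homology.
\end{remark}

\begin{remark}
Several ingredients come from elsewhere. The reduction to Morse theory on tori is that of \cite{KM,LM2}. The map $\Psi$ is modeled on the construction of Piunikhin, Salamon and Schwarz \cite{PSS}. Its surjectivity is an analogue of Khorami's theorem in twisted $K$-theory \cite{Kh}. Chern numbers like $I_W$ occur, for closed $4$-manifolds, in the wall-crossing formula \cite{LL,OT}. Sections of $\G_Y\to\T_Y$ are essentially the spectral sections of Melrose and Piazza \cite{MP}, which Sasahira and Stoffregen used to build Floer spectra \cite{SS}. Such sections exist only when $\omega_Y=0$. The point of this paper is that, for every $Y$, the total space $\G_Y$ has enough homology to replace them.
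\end{remark}

\subsection*{Conventions}
All $3$-manifolds and cobordisms are connected and oriented. Spin$^c$ structures on $3$-manifolds are torsion, since $\HM$ vanishes otherwise. For each $Y$ we fix a metric and an orientation of $\T_Y$. Cobordisms carry metrics which are products near the boundary, and $W^*$ denotes $W$ with cylindrical ends attached. We identify $H^*(\T_Y;\R)$ with the constant forms on $\T_Y$, so that $\iota$ is the cap product.

When $b^+(W)=0$, a homology orientation amounts to an orientation of $\T_W$, and we always assume one is given. Moduli spaces are oriented as fiber products, with the complex orientation in the spinor directions. We write $\doteq$ for equality up to a Koszul sign, which depends only on the first Betti numbers of $Y,W,Y'$ and the parity of the degree. The sign in \eqref{eq:main} is of this kind. In Theorem \ref{thm:real} it is absorbed into the definition of $i^!$; comparison with a product cobordism shows that it is trivial when the three Betti numbers agree.

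\subsection*{Organization}
Section \ref{sec:pairing} introduces $\G_Y$ and the pairing $I_W$, and Section \ref{sec:index} computes this pairing. Neither uses Floer theory. Section \ref{sec:background} recalls what we need about reducible monopoles. Section \ref{sec:compute} constructs $\Psi$ and proves the theorems above.

\section{The index pairing}\label{sec:pairing}

\subsection{Preliminaries on index bundles}
For a complex $K$-theory class $F$, the splitting principle gives the rational identity
\begin{equation}\label{eq:chern}
c(-F)=\exp\Big(\sum_{k\ge1}(-1)^k(k-1)!\,\ch_k(F)\Big).
\end{equation}
This class enters through the following standard case of the Porteous formula.

\begin{lemma}\label{lem:porteous}
Let $F$ be a family of complex Fredholm operators of index $d$, parametrized by a smooth singular cycle $z$ of dimension $2-2d$. Suppose the space of pairs $(u,\text{a line in }\ker F_u)$ is cut out transversely. Then its signed count is $\langle c(-\Ind F),z\rangle$.
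\end{lemma}
\begin{proof}
A finite-dimensional reduction replaces $F$ by a map of vector bundles $E_0\to E_1$. The space in question is the zero set of a section of $\mathrm{Hom}(\mathcal O(-1),E_1)$ over $\mathbb P(E_0)$. The Euler class of this bundle pushes forward to $c_{1-d}(E_1-E_0)$.
\end{proof}

We view $\T_Y$ as the space of spin$^c$ connections with flat determinant, modulo gauge. Its universal cover consists of the connections $B_0+2\pi\sqrt{-1}\,a$ with $a$ harmonic. The deck group acts by harmonic gauge transformations equal to $1$ at a basepoint. The $L^2$ spinors therefore form a flat Hilbert bundle over $\T_Y$, on which the Dirac operators $D_B$ act.

\begin{definition}
A \textbf{linear family} on $(W,\ft)$ is a family of spin$^c$ connections
\[A_s=A_0+2\pi\sqrt{-1}\,\alpha(s),\qquad s\in H^1(W;\R),\]
of the following kind. Near $\partial W$, the connection $A_0$ is pulled back from one with flat determinant. The form $\alpha(s)$ is a closed representative of $s$, linear in $s$, and pulled back from a harmonic form near $\partial W$.
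\end{definition}

A linear family descends to a family over $\T_W$, and restriction gives affine maps $i$ and $j$. Changing $A_0$ translates these maps arbitrarily, and any two linear families are homotopic. A change of basepoint twists the spinors by a flat line bundle on the torus. Such a bundle is topologically trivial and has no curvature, so we ignore it.

The twisting line bundle on $\T_W\times W$ has Chern form $\Omega=\pm\sum_k ds_k\wedge\alpha_k$, so that $\Omega^2/2=-\sum_{k<l}ds_k\,ds_l\,\alpha_k\alpha_l$. Let $\kappa$ be the Chern form of the determinant of $A_0$. The local term in the families index theorem is
\begin{equation}\label{eq:density}
\int_W\hat A\,e^{\kappa/2+\Omega}=\text{constant}-\tilde\beta+\tilde\gamma,
\end{equation}
where
\[\tilde\beta(a,b)=\frac12\int_W\kappa\,\alpha(a)\alpha(b),\qquad
\tilde\gamma(a,b,c,d)=\int_W\alpha(a)\alpha(b)\alpha(c)\alpha(d).\]
There are no further terms because $\Omega^5=0$. The corresponding integral over $Y$ is exactly the constant $3$-form $\pm\omega_Y$.

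\subsection{Invertible perturbations}
\begin{definition}
Let $\G_Y$ be the space of pairs $(B,K)$, where $B\in\T_Y$ and $K$ is a self-adjoint Hilbert--Schmidt operator on spinors such that $D_B+K$ is invertible. Write $\pi:\G_Y\to\T_Y$ for the projection.
\end{definition}

This is an open subset of a flat Hilbert bundle. In particular, any compact subset can be translated a short distance along the torus.

Write $\Pi(D)$ for the negative spectral projection of $D$. Let $\Gr\to\T_Y$ be the bundle whose fiber consists of the orthogonal projections $P$ with $P-\Pi(D_B)$ compact. This fiber is the restricted Grassmannian, a model for $\Z\times BU$ with tautological class $\tau=[P]-[\Pi(D_B)]$.

\begin{lemma}\label{lem:grass}
The map $\G_Y\to\Gr$ given by $(B,K)\mapsto\Pi(D_B+K)$ is a weak equivalence over every open subset of $\T_Y$, and over every point.
\end{lemma}
\begin{proof}
Say that $K$ has \emph{width} $r$ if it kills the eigenvectors of $D_B$ whose eigenvalues satisfy $|\lambda|>r$. Say that $P$ has width $r$ if it agrees with $\Pi(D_B)$ on these eigenvectors.

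Let $\chi$ be a smooth bump function equal to $1$ on $[-1,1]$, and put $\chi_r=\chi(D_B/r)$. For a compact family of compact operators $C$, we have $\chi_rC\chi_r\to C$ uniformly in norm. Hence any compact family in $\G_Y$ deforms linearly to one of finite width. For a family in $\Gr$, write $P=\psi(D_B)+C$, where $\psi$ is continuous, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Deform $C$ to $\chi_rC\chi_r$ and take the spectral projection near $1$. For large $r$, these deformations fix any subfamily which already has finite width.

It therefore suffices to consider families of finite width. A family $P$ of width $r$ lifts to $\G_Y$ by the formula
\[D_B+K=(1-2P)\max(|D_B|,r).\]
Any two lifts of the same family are joined by a linear homotopy of lifts. This proves the claim.
\end{proof}

\begin{prop}\label{prop:type}
The components of $\Gr$, and hence those of $\G_Y$, are indexed by $\Z$. There is a map $\xi:\T_Y\to S^3$ pulling the generator back to $\pm\omega_Y$, whose homotopy fiber $E\to\T_Y$ has the following property. For each component of $\Gr$ there is a map from $E$ to that component, over $\T_Y$, which on a fiber pulls $c_k(-\tau)$ back to a generator of $H^{2k}(\Omega S^3;\Z)$ for every $k\ge0$.
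\end{prop}
\begin{proof}
Trivialize the Hilbert bundle using Kuiper's theorem. The projections of infinite rank and corank form a contractible space. It fibers over the space of nontrivial projections in the Calkin algebra, which is a model for the classifying space $U(\infty)$ of $K^1$ \cite{AS}. So $\Gr$ is the homotopy fiber of the map $\T_Y\to U(\infty)$ classifying the family $D_B$.

As observed in \cite[\S35.1]{KM}, this map factors through $SU(2)$. Indeed, its Chern character is $\pm\omega_Y$. Each monomial of $\omega_Y$ is the Chern character of a map $\T_Y\to T^3\to SU(2)$. The pointwise product $\xi$ of these maps has the right Chern character, and $K^1(\T_Y)$ is torsion-free.

In particular the classifying map is trivial on $\pi_1$, which gives the statement about components. The factorization gives a map $E\to\Gr$, and concatenation with a fixed loop in $U(\infty)$ moves it to any component. The identification of the fiber of $\Gr$ with $\Omega U(\infty)$ respects direct sums. So, up to this shift of component, the map on fibers is an $H$-map $\Omega S^3\to BU$ which is an isomorphism on $\pi_2$. The reduced Chern character of $\tau$ thus pulls back to a primitive class, which must be a generator $x$ of $H^2(\Omega S^3;\Z)$. By \eqref{eq:chern}, $c(-\tau)$ pulls back to $e^{-x}$. Finally, $x^k/k!$ generates $H^{2k}(\Omega S^3;\Z)$.
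\end{proof}

Number the components $\G_Y^n$ so that $n$ increases by one when the negative spectral subspace grows by one dimension. We say that classes in $H_k(\G_Y^n)$ have \emph{degree} $k+2n$.

\subsection{Definition of the pairing}
Fix a linear family on $W$, and set
\[\G_W=\{(u,s,u')\in\G_Y\times\T_W\times\G_{Y'}\mid \pi(u)=i(s),\ j(s)=\pi(u')\}.\]
This is a cooriented submanifold of finite codimension. At a point with $u=(B,K)$ and $u'=(B',K')$, add cut-off copies of $K$ and $K'$ to the Dirac operator $D^+_{A_s}$ on the two ends of $W^*$. Far out, the result is $\partial_t+D_B+K$ or $\partial_t+D_{B'}+K'$. It is therefore Fredholm as a map $L^2_1\to L^2$. Let $\Ind_W$ be the index class of this family.

\begin{definition}\label{def:pairing}
For $z\in H_*(\G_Y;R)$ and $z'\in H_*(\G_{Y'};R)$, let $z\times_Wz'\in H_*(\G_W;R)$ be the intersection of $z\times[\T_W]\times z'$ with $\G_W$. The \textbf{index pairing} is
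\[I_W(z,z')=\langle c(-\Ind_W),\,z\times_Wz'\rangle\in R.\]
\end{definition}

A homotopy of linear families gives a homology between the fiber products over which the index class extends. So $I_W$ does not depend on the linear family.

\section{Consequences of the families index theorem}\label{sec:index}

\subsection{Comparing two cobordisms}
Let $(W_0,\ft_0)$ and $(W_1,\ft_1)$ have the same ends, and let $X=W_1\cup(-W_0)$ be the closed manifold obtained by gluing them. Suppose we are given a spin$^c$ structure $\ft$ on $X$ restricting to $\ft_0$ and $\ft_1$. Suppose also that a subgroup $\Gamma\subset H^1(X;\Z)$ restricts isomorphically to both $H^1(W_k;\Z)$. Identify both tori with $\T=(\Gamma\otimes\R)/\Gamma$, and define forms on $\Gamma$ by
\[\beta_X(a,b)=\tfrac12\langle c_1(\ft)ab,[X]\rangle,\qquad\gamma_X(a,b,c,d)=\langle abcd,[X]\rangle.\]

\begin{prop}\label{prop:compare}
The class $\mu=\exp(\beta_X+\gamma_X)$ lies in $H^*(\T;\Z)$. For suitable linear families we have $\G_{W_0}=\G_{W_1}$, and the ranks of the two index classes differ by $(c_1(\ft)^2-\sigma(X))/8$. On every compact subset,
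\[c(-\Ind_{W_1})=\mu\smile c(-\Ind_{W_0})\]
in integral cohomology.
\end{prop}
\begin{proof}
Choose a connection on $X$, and closed forms representing $\Gamma$, which have the required product form near $Y$ and $Y'$. They restrict to linear families with the same maps $i$ and $j$. The index class is additive under gluing along invertible boundary operators, and reversing orientation replaces the Dirac operator by its adjoint. Hence $\Ind_{W_1}-\Ind_{W_0}$ is the index class of a family on $X$. On the closed manifold $X$ the terms $K,K'$ may be deformed to zero, so this class is pulled back from $\Ind_X\in K(\T)$. The families index theorem, \eqref{eq:density} and \eqref{eq:chern} give $c(-\Ind_X)=\mu$. This holds integrally because $H^*(\T;\Z)$ is torsion-free.
\end{proof}

\subsection{The local term}
Write $\mathcal H(Y)$ for the cohomology of the constant forms on $\T_Y$ with respect to $\omega_Y\wedge{}$. It is $\Z/2$-graded, and integration gives a perfect pairing of $\mathcal H(Y)$ with itself. For $v\in H^1(Y;\R)$, write $\partial_v$ for the interior product with $v$. Let $J$ be the ideal of constant forms on $\T_W$ generated by all $i^*\partial_v\omega_Y$ and $j^*\partial_{v'}\omega_{Y'}$.

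\begin{lemma}\label{lem:ideal}
Let $\varphi,\varphi'$ be constant forms with $\omega_Y\varphi=0$ and $\omega_{Y'}\varphi'=0$. Then $J\cdot i^*\varphi\cdot j^*\varphi'=0$.
\end{lemma}
\begin{proof}
Applying $\partial_v$ to $\omega_Y\varphi=0$ gives $(\partial_v\omega_Y)\varphi=\omega_Y\,\partial_v\varphi$. The pullback of this form is a multiple of $i^*\omega_Y=j^*\omega_{Y'}$, so it kills $j^*\varphi'$. The other generators are treated symmetrically.
\end{proof}

For harmonic $1$-forms $a,b$ on $Y$, use the Hodge decomposition to write $a\wedge b=H(a,b)+dh(a,b)$, with $H$ harmonic and $h$ coexact. Let $M_Y$ be the constant $4$-form on $\T_Y$ obtained by antisymmetrizing
\[(a,b,c,e)\mapsto\int_Yh(a,b)\wedge dh(c,e).\]

\begin{lemma}\label{lem:local}
Modulo $J$, we have $\tilde\beta\equiv\beta$ and $\tilde\gamma\equiv\gamma+j^*M_{Y'}-i^*M_Y$.
\end{lemma}
\begin{proof}
A linear functional $\ell$ on $H^2(W;\R)$ which vanishes on $V$ factors through $H^2(\partial W;\R)$. By Poincar\'e duality on $\partial W$, the $2$-form $(a,b)\mapsto\ell(ab)$ then lies in $J$. The functionals $x\mapsto\int_W\kappa\, x$ and $x\mapsto c_1(\ft)\cdot x$ agree on $V$. This proves the first claim.

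For the second, choose closed representatives $\sigma(x)$ of the classes $x\in H^2(W;\R)$, linear in $x$ and pulled back from harmonic forms near $\partial W$. Write
\[\alpha(a)\alpha(b)=\sigma(ab)+du(a,b),\]
with $u$ bilinear and alternating. On $\partial W$ we have $\sigma(ab)=H(a,b)$, so $u(a,b)-h(a,b)$ is closed there. Stokes' theorem gives
\begin{align*}
\tilde\gamma(a,b,c,e)=\int_W\sigma(ab)\sigma(ce)
&+\int_{\partial W}\big(\sigma(ab)\,u(c,e)+u(a,b)\,\sigma(ce)\big)\\
&+\int_{\partial W}h(a,b)\,dh(c,e).
\end{align*}
Now antisymmetrize. The last term gives $j^*M_{Y'}-i^*M_Y$. The middle term is a sum of products of $2$-forms, each with a factor of the shape $\ell(ab)$, so it gives an element of $J$. The bilinear form $\int_W\sigma(x)\sigma(y)-x\cdot y$ vanishes on $V\times V$. It is therefore a sum of products of two functionals, one of which vanishes on $V$. So the first term gives $\gamma$ modulo $J$.
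\end{proof}

\subsection{The pairing over $\R$}
We use the index theorem of Melrose and Piazza in the following form. A family of finite width determines a spectral section in their sense, and our $\eta$ is a constant multiple of their eta form.

\begin{theorem}[\cite{MP}]\label{thm:MP}
A smooth compact family in $\G_Y$ of finite width determines an even form $\eta$ on its parameter space, compatible with pullback up to exact forms. Up to a universal sign, $d\eta$ is the local index density $\pi^*\omega_Y$. If a closed manifold $M$ maps smoothly to $\G_W$, with both boundary families of finite width, then in $H^*(M;\R)$
\[\ch(\Ind_W)=\Big[\int_W\hat A\,e^{\kappa/2+\Omega}+\eta-\eta'\Big].\]
\end{theorem}

Call a smooth map from a closed connected oriented manifold $Z$ to $\G_Y$ a \emph{manifold cycle}.

\begin{prop}\label{prop:real}
To each manifold cycle $Z$ in $\G_Y$ one can assign classes $\Phi(Z),\Phi^\vee(Z)\in\mathcal H(Y)$, of parity $b_1(Y)-\dim Z$, such that for every cobordism
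\[I_W(Z,Z')\doteq\int_{\T_W}e^{\beta+\gamma}\wedge i^*\Phi(Z)\wedge j^*\Phi^\vee(Z').\]
\end{prop}
\begin{proof}
Translating $Z$ by the vectors in a small ball $\Delta\subset H^1(Y;\R)$ gives a family over $Z\times\Delta$ whose projection $\pi$ to $\T_Y$ is a submersion. As in Lemma \ref{lem:grass}, we may arrange that it has finite width without changing $\pi$. Let $\eta$ be its eta form, and put
\[\hat\eta=\sum_{k\ge1}(-1)^k(k-1)!\,\eta_{2k}.\]
Only $\eta_2$ fails to be closed, so $d\hat\eta=\varepsilon\pi^*\omega_Y$ for a universal sign $\varepsilon$. Let $\rho$ be a compactly supported top form on $\Delta$ of integral $1$. Integration along the fibers gives smooth forms on $\T_Y$,
\[\varphi_\pm=\pi_*(e^{\pm\hat\eta}\wedge\rho),\qquad\text{with}\qquad(d\mp\varepsilon\omega_Y)\varphi_\pm=0.\]

Make the same construction for $Z'$, and consider the manifold
\[\mathcal M=(Z\times\Delta)\times_{\T_Y}\T_W\times_{\T_{Y'}}(Z'\times\Delta').\]
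We integrate $\exp(\tilde\beta+\tilde\gamma+\hat\eta-\hat\eta')\,\rho\,\rho'$ over $\mathcal M$ in two ways. A regular fiber of $\mathcal M\to\Delta\times\Delta'$ represents $Z\times_WZ'$. By Theorem \ref{thm:MP}, \eqref{eq:density} and \eqref{eq:chern}, the exponential represents $c(-\Ind_W)$ on this fiber. So by Sard's theorem the integral is $I_W(Z,Z')$. Projecting to $\T_W$ instead gives
\begin{equation}\label{eq:smooth}
I_W(Z,Z')\doteq\int_{\T_W}e^{\tilde\beta+\tilde\gamma}\wedge i^*\varphi_+\wedge j^*\varphi'_-.
\end{equation}

Because $i^*\omega_Y=j^*\omega_{Y'}$, Stokes' theorem shows that this integral depends only on the twisted cohomology classes of $\varphi_+$ and $\varphi'_-$. The inclusion of the constant forms into $(\Omega^*(\T_Y),\,d\mp\varepsilon\omega_Y)$ is a quasi-isomorphism, as one sees by filtering by degree. We may therefore replace $\varphi_\pm$ by constant forms killed by $\omega_Y$. Set
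\[\Phi(Z)=e^{-M_Y}\varphi_+,\qquad\Phi^\vee(Z)=e^{M_Y}\varphi_-.\]
The result follows from \eqref{eq:smooth} and Lemmas \ref{lem:ideal} and \ref{lem:local}.
\end{proof}

\section{Background on monopole Floer homology}\label{sec:background}

\subsection*{The coupled Morse complex}
We recall the description of $\HM$ from \cite[\S33, \S35.1]{KM}. Choose a Morse--Smale function $f$ on $\T_Y$ with distinct critical values. Perturb the Chern--Simons--Dirac functional by the composite of $f$ with harmonic projection to $\T_Y$, and by a generic term vanishing on the reducibles. The second term changes $D_B$ by a bounded operator; call the result $L_B$.

The complex $\bar C_*(Y,\fs)$ is generated by pairs $\fa=(q,\lambda)$, where $q$ is a critical point of $f$ and $\lambda$ is an eigenvalue of $L_q$. These eigenvalues are simple. The differential counts downward gradient lines $x(t)$ together with a complex line of solutions to
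\begin{equation}\label{eq:flow}
\dot\phi+L_{x(t)}\phi=0,
\end{equation}
whose limits in projective space are the given eigenlines. Up to a shift, the grading is
\[\gr(q,\lambda)=\ind(q)+2e(q,\lambda),\]
where $e$ numbers the eigenvalues in increasing order, consistently over $\T_Y$. Such a numbering exists because there is no spectral flow around loops.

\subsection*{Cobordism maps}
The map $\HM(W,\ft)$ counts reducible solutions on $W^*$, and it has a similar description; compare \cite[\S3]{LM2}. Take a linear family for which $(i,j)$ is transverse to every product of an unstable manifold in $\T_Y$ with a stable manifold in $\T_{Y'}$. For $s\in\T_W$, extend $D^+_{A_s}$ over $W^*$ using \eqref{eq:flow} along the gradient half-line ending at $i(s)$ and the one starting at $j(s)$. Add a generic perturbation, acting slice by slice on a collar. Finally, impose $\ell$ generic complex linear conditions on $\phi|_W$.

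\begin{lemma}\label{lem:cobordism}
If $b^+(W)=0$, then counting the isolated pairs $(s,\mathbb C\phi)$ with limits $\fa$ and $\fa'$ gives a chain map which induces $U^\ell\,\HM(W,\ft)$.
\end{lemma}
\begin{proof}
The $L^2$ harmonic $2$-forms on $W^*$ are identified with $V$ \cite{APS}. Since $b^+(W)=0$, the harmonic representative of $c_1(\ft)$ is anti-self-dual. Hence finite-energy connections with anti-self-dual determinant exist, and any two have the same curvature. Modulo gauge, they are the connections $A_s+a$ for $s\in\T_W$, where $A_s$ is a linear family and $a$ is one fixed, exponentially decaying form.

Use perturbations of the above type on the ends and collars. On reducibles, they alter the curvature equation only by a harmonic $1$-form on each slice, which depends on $t$ and on the harmonic projection of the connection. Subtracting the integral of this form in $t$ turns a solution into an anti-self-dual connection. Conversely, an anti-self-dual connection gives a unique solution, by solving an ordinary differential equation on each boundary torus. The same correspondence holds for the linearized equations.

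So the underlying connections are parametrized by those $s\in\T_W$ which flow to $q$ and $q'$. Over each lies the set of lines of solutions to the perturbed Dirac equation with the prescribed limits. The class defining $U$ is $c_1(\mathcal O(1))$, and a linear condition on $\phi|_W$ is a section of $\mathcal O(1)$. Now scale $a$ to zero, and deform the collar terms and the linear family to those in the statement. The limiting operators stay fixed, so the parametrized moduli spaces give a chain homotopy.
\end{proof}

\subsection*{Compactness and gluing}
Each moduli space below consists of finite or half-infinite gradient lines, with endpoints constrained to lie on simplices or on $\T_W$, together with a line of solutions to a linear equation. We use the following facts from \cite[\S\S24--26, \S33]{KM}. Generic slicewise perturbations make such spaces regular. They are compact up to breaking at generators $\fa$. A regular broken configuration whose pieces are isolated is the limit of exactly one end of the adjacent $1$-dimensional space, compatibly with orientations. There are no boundary obstructions, because only reducibles occur.

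Our spaces have one additional feature, an \emph{invertible end}. There the operator is $\partial_t+D_B+K$ with $(B,K)\in\G_Y$, and $\phi$ is required to be $L^2$. Such an end causes no new breaking. Indeed, $\phi$ decays along it at an exponential rate which is uniform on compact subsets of $\G_Y$. Elsewhere, compactness rests on bounding
\[\Lambda(t)=\langle L(t)\phi,\phi\rangle/|\phi|^2\]
from above on incoming cylinders and from below on outgoing ones. The equation $\dot\phi=-L(t)\phi$ gives $\dot\Lambda\le\|\dot L\|$, and $\int\|\dot L\|\,dt$ is uniformly bounded because gradient lines have bounded length. So the bound is only needed far out on the end. In \cite{KM} it comes from the limiting eigenvalue. On an incoming invertible end, $\phi(t)$ lies in the negative spectral subspace, so $\Lambda<0$; on an outgoing one, $\Lambda>0$. Gluing takes place along gradient lines and does not involve these ends.

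\section{Computation of the functor $\HM$}\label{sec:compute}

\subsection{The cycle maps}
Let $u=(B,K)\in\G_Y$, and let $x(t)$ be the gradient half-line with $x(0)=B$. Put $L(t)=D_B+K$ for $t\le-1$ and $L(t)=L_{x(t)}$ for $t\ge0$, and interpolate linearly in between. For a smooth simplex $\sigma$ in $\G_Y$, let $M(\sigma,\fa)$ be the space of pairs consisting of a point of $\sigma$ and a line of solutions to $\dot\phi+L(t)\phi=0$ which are $L^2$ at $-\infty$ and have limit $\fa$ at $+\infty$.

We use only those simplices whose faces all project transversely to the stable manifolds of $f$. Since $\pi$ is a submersion, they compute the homology of any open subset of $\G_Y$. By induction on dimension, choose for each simplex a generic perturbation supported in $-1\le t\le0$, extending those chosen on its faces.

Suppose $\sigma$ is a $k$-simplex in $\G_Y^n$. The complex index of the operator, with the weight at $+\infty$ corresponding to $\fa$, is $n-e(\fa)$ plus a constant. Normalize $e$ so that this constant is $1$. Then
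\[\dim M(\sigma,\fa)=k+2n-\gr(\fa).\]
Let $\Psi(\sigma)=\sum\#M(\sigma,\fa)\,\fa$, summed over the zero-dimensional spaces. The ends of the $1$-dimensional spaces come from faces of $\sigma$ and from breaking. So $\Psi$ is a chain map, and it preserves degree. Different perturbations give chain homotopic maps.

Reversing time, we count half-trajectories which start at $\fa$ and finish in an invertible end. This gives the map $\Psi^\vee$ to Floer cochains. It sends $H_k(\G_Y^n)$ to degree $b_1(Y)-k+2n+2$.

\begin{prop}\label{prop:onto}
The maps $\Psi$ and $\Psi^\vee$ are surjective on homology with any coefficients. Moreover, for all sufficiently large $k$ and all $n$, the composite
\[H_k(E;R)\to H_k(\G^n_Y;R)\xrightarrow{\Psi}\HM_{k+2n}(Y,\fs;R)\]
is an isomorphism.
\end{prop}
\begin{proof}
Filter $\T_Y$ by open sublevel sets $\varnothing=T_0\subset\dots\subset T_N=\T_Y$, each containing one more critical point than the last. This filters $E$, $\Gr$ and $\G_Y$, and it filters $\bar C_*$ by subcomplexes. The map $\Psi$ and its chain homotopies are filtered because $f$ decreases along gradient lines. By Lemma \ref{lem:grass} and Proposition \ref{prop:type}, we obtain maps from the long exact sequences of pairs for $E$ to those for $\bar C_*$.

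Consider the step which adds the critical point $q$. The relative homology of $E$ in dimension $k$ is $H_{k-\ind(q)}(\Omega S^3;R)$. The corresponding subquotient of $\bar C_*$ has zero differential, and one generator in each degree congruent to $\ind(q)$ modulo $2$.

Let $y$ be a cycle in the fiber $\pi^{-1}(q)$ corresponding to a generator of $H_{2r}(\Omega S^3;\Z)$. The associated relative class is represented by translating $y$ over a small disc in the unstable manifold of $q$. Only the center of this disc flows to $q$. Over the center, the path $L(t)$ runs from $D_q+K$ to the fixed operator $L_q$, so the index bundle is $\tau$ up to a trivial summand. By Lemma \ref{lem:porteous}, the relative class is sent to $\pm\langle c_r(-\tau),y\rangle$ times a generator. This number is $\pm1$ by Proposition \ref{prop:type}.

So the maps on relative homology are isomorphisms for $k\ge b_1(Y)$. Applying the five lemma $N$ times proves the second claim for $k\ge b_1(Y)+N$, independently of $n$. Every integer can be written as $k+2n$ with $k$ in this range, so $\Psi$ is onto. Replacing $(f,L)$ by $(-f,-L)$ gives the claim for $\Psi^\vee$.
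\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
It remains to prove \eqref{eq:main}. Represent $z$ and $z'$ by cycles. After small generic translations, all the fiber products below are transverse.

For $T\ge0$, consider the triples $(u,s,u')$, with $u$ on $z$ and $u'$ on $z'$, such that the gradient flow for time $T$ carries $\pi(u)$ to $i(s)$ and $j(s)$ to $\pi(u')$. Such a triple determines an operator on $W^*$. Its pieces, in order, are the invertible end and interpolation for $u$; equation \eqref{eq:flow} along the first gradient segment; the operator $D^+_{A_s}$; equation \eqref{eq:flow} along the second segment; and the interpolation and invertible end for $u'$. Impose the $\ell$ linear conditions of Lemma \ref{lem:cobordism}. Use the perturbations already chosen, with a further generic perturbation for bounded $T$ which is compatible with faces.

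The lines of solutions, taken over all $T$, form a $1$-dimensional space. Its boundary points over the faces of the simplices cancel, because $z$ and $z'$ are cycles. As $T\to\infty$, both segments break. The resulting ends correspond to triples consisting of an isolated point of $M(z,\fa)$, an isolated solution on $W^*$ from $\fa$ to $\fa'$, and an isolated half-trajectory from $\fa'$ to $z'$. By Lemma \ref{lem:cobordism}, their count is the left side of \eqref{eq:main}.

At $T=0$ the triples form the cycle $z\times_Wz'$. The operators differ from those defining $\Ind_W$ by compactly supported bounded terms, and the linear conditions subtract a trivial bundle from the index. By Lemma \ref{lem:porteous}, the count there is $I_W(z,z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The space $E$ has real model $H^*(\T_Y;\R)[x]$, with $|x|=2$ and $dx=\pm\omega_Y$. Using the basis $x^r/r!$, we see that $H^k(E;\R)\cong\mathcal H^k(Y)$ for large $k$, where the superscript on $\mathcal H$ is read modulo $2$. Proposition \ref{prop:onto} thus recovers Kronheimer and Mrowka's equality
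\begin{equation}\label{eq:dim}
\dim\HM_d(Y,\fs;\R)=\dim\mathcal H^{d}(Y)=\dim\mathcal H^{b_1(Y)-d}(Y).
\end{equation}

Let $\mathcal Z_d$ and $\mathcal Z^d$ be the real vector spaces freely generated by the manifold cycles which $\Psi$ and $\Psi^\vee$, respectively, send to degree $d$. By Thom's theorem and Proposition \ref{prop:onto}, they surject onto $\HM_d$ and $\HM^d$. For the product cobordism $V=0$, so Theorem \ref{thm:integral} and Proposition \ref{prop:real} give
\begin{equation}\label{eq:product}
\langle\Psi^\vee(Z'),\Psi(Z)\rangle\doteq\int_{\T_Y}\Phi(Z)\wedge\Phi^\vee(Z')
\end{equation}
on $\mathcal Z_d\times\mathcal Z^d$. The left side has rank $\dim\HM_d$, and its radical in $\mathcal Z_d$ is $\ker\Psi$. By \eqref{eq:dim}, the right side can have this rank only if $\Phi$ and $\Phi^\vee$ are both onto. Its radical is then $\ker\Phi$. So there is a unique isomorphism
\[\theta_Y:\HM_d(Y,\fs;\R)\to\mathcal H^{b_1(Y)-d}(Y),\qquad\theta_Y\circ\Psi=\Phi.\]

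Now let $W$ be any cobordism with $b^+(W)=0$, and let $y=\Psi(Z)$. Combining \eqref{eq:product} for $Y'$ with Theorem \ref{thm:integral} and Proposition \ref{prop:real} for $W$, we obtain
\[\int_{\T_{Y'}}\theta_{Y'}\big(U^\ell\HM(W,\ft)y\big)\wedge\Phi^\vee(Z')
\doteq\int_{\T_W}e^{\beta+\gamma}\wedge i^*\theta_Y(y)\wedge j^*\Phi^\vee(Z').\]
Since $\Phi^\vee$ is onto, this says that
\begin{equation}\label{eq:final}
\theta_{Y'}\big(U^\ell\HM(W,\ft)y\big)\doteq j_!\big(e^{\beta+\gamma}\wedge i^*\theta_Y(y)\big),
\end{equation}
where $j_!$ is the adjoint of $j^*$ and the sign does not depend on $\ell$. The product cobordism with $\ell=0,1$ gives $\theta_Y\circ U=\theta_Y$.

Poincar\'e duality on the tori converts wedge products into contractions, $i^*$ into $i^!$, and $j_!$ into $j_*$. After inserting the powers of $U$ required by homogeneity, it identifies $\mathcal H^{b_1(Y)-d}(Y)$ with $HC_d(Y;\R)$. Let $\Theta_Y$ be the composite of $\theta_Y$ with this identification. It is $U$-linear, and \eqref{eq:final} is the stated formula.
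\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natural}]
For (a), both maps vanish if $b^+(W)>0$. Otherwise $b^+(W)=b^-(W)=0$. The intersection form on $V$ is nondegenerate, so $V=0$. Then $\beta=\gamma=0$ in Theorem \ref{thm:real}.

For (b), let $W$ be the disc bundle of Euler number $-1$ over $T^2$, with a ball removed. It is a cobordism from $S^3$ to the Heisenberg nilmanifold $Y'$, and $j$ is an isomorphism of $2$-tori. Let $\ft_\pm$ be the spin$^c$ structures with $\langle c_1,[T^2]\rangle=\pm1$. Both restrict to the unique torsion spin$^c$ structure on $Y'$, and they have the same $c_1^2$. So their maps have the same degree, and $HC(W,\ft_+)=HC(W,\ft_-)$.

Any map $T^2\to S^3$ is null-homotopic. By Proposition \ref{prop:type}, there is therefore a cycle $z':T^2\to\G_{Y'}$ whose projection has degree one. Let $z$ be a point of $\G_{S^3}$, in the component for which the degrees in \eqref{eq:main} match with $\ell=0$. The cup product of a basis of $H^1(W;\Z)$ generates $H^2(W;\Z)$, so $\beta_+-\beta_-$ generates $H^2(\T_W;\Z)$. Choose linear families for $\ft_\pm$ with the same boundary values. The eta forms in Theorem \ref{thm:MP} then cancel, leaving
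\[I_{W,\ft_+}(z,z')-I_{W,\ft_-}(z,z')=\pm\int_{\T_W}(\beta_+-\beta_-)=\pm1.\]
By Theorem \ref{thm:integral}, $\HM(W,\ft_+)\ne\HM(W,\ft_-)$ over every nonzero ring.
\end{proof}

\begin{remark}
For the disc bundle over $\Sigma_g$, the same computation gives $\beta_+-\beta_-=\pm\omega$, the symplectic form. So the two maps differ by $\exp(\pm\iota_\omega U^{-1})$. This is the monopole counterpart of the exponential found by Jabuka and Mark \cite{JM}, which is the source of the operator $e^\omega-1$ studied in \cite{FM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Let $X=W_1\cup(-W_0)$. The map $h\cup\mathrm{id}$ is a homotopy equivalence from $X$ to the double $\partial(W_0\times[0,1])$. Let $r:X\to W_0$ be its composite with the projection. The signature and Stiefel--Whitney classes of a closed manifold are homotopy invariants, so $\sigma(X)=0$ and $w_2(X)=r^*w_2(W_0)$.

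Fix $\ft_0$. There is then a spin$^c$ structure $\ft$ on $X$ with $c_1(\ft)=r^*c_1(\ft_0)$. After twisting by the pullback of a $2$-torsion class, we may assume that it restricts to $\ft_0$. Let $\ft_1=\ft|_{W_1}$. Twisting $\ft$ by $r^*H^2(W_0;\Z)$ extends this to a bijection with the stated properties.

If $b^+>0$, or if a boundary spin$^c$ structure is not torsion, both maps vanish. Otherwise apply Proposition \ref{prop:compare} with $\Gamma=r^*H^1(W_0;\Z)$. Because $H^4(W_0)=0$, we have $c_1(\ft)^2=0$ and $\beta_X=\gamma_X=0$. So the two cobordism maps have the same degree, and $I_{W_0}=I_{W_1}$ once the orientations of the tori are matched. By Theorem \ref{thm:integral}, the images of any class under the two maps pair equally with all cohomology classes modulo $N$, for every $N$. Each $\HM_d(Y',\fs';\Z)$ is finitely generated, so the universal coefficient theorem shows that the images are equal.
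\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Suppose first that $\psi$ is a diffeomorphism of any $(Y,\fs)$ acting trivially on $H^1(Y;\Z)$. Apply Proposition \ref{prop:compare} to its mapping cylinder and the product cobordism, so that $X$ is the mapping torus. Both maps have degree zero, and $I_{W_\psi}(z,z')=I_{[0,1]\times Y}(\pi^*\mu\frown z,z')$. Multiplying by a large power of $U$ and arguing as in the previous proof, we obtain
\begin{equation}\label{eq:cap}
\psi_*\Psi(z)=\sum_kU^{-k}\,\Psi(\pi^*\mu_{2k}\frown z).
\end{equation}
This holds for every admissible choice of $\ft$ and $\Gamma$ on $X$.

Now let $Y=\Sigma_g\times S^1$. Then $\omega_Y=\pm e^0\wedge\omega$, where $e^0$ is evaluation on the circle factor. Take $\psi=\mathrm{id}$ and $\Gamma=H^1(Y;\Z)$. Give $X=S^1\times Y$ the spin$^c$ structure with $c_1=2tv$, where $t$ generates $H^1(S^1;\Z)$ and $v\in H^1(\Sigma_g;\Z)$. Then
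\[\mu=1\pm e^0\wedge\omega(v,\cdot).\]
The form $\omega$ is unimodular, so \eqref{eq:cap} gives
\begin{equation}\label{eq:kill}
\Psi\big(\pi^*(e^0\wedge e)\frown z\big)=0
\end{equation}
for every $z$ and every integral $1$-form $e$ on $H^1(\Sigma_g;\Z)$.

Finally, take $\psi=\phi\times\mathrm{id}$ with $\phi$ in the Torelli group. Then $X=M_\phi\times S^1$, where $M_\phi$ is the mapping torus of $\phi$. Take $\ft$ to come from a spin structure, and take $\Gamma=\Gamma'\oplus H^1(S^1;\Z)$ with $\Gamma'\subset H^1(M_\phi;\Z)$. We have $\beta_X=0$. The form $\gamma_X$ vanishes on $\Gamma'$ because $M_\phi$ is $3$-dimensional. So $\gamma_X=e^0\wedge\nu$ for an integral $3$-form $\nu$, and $\mu=1+e^0\wedge\nu$. The form $e^0\wedge\nu$ is a sum of multiples of forms $e^0\wedge e$. By \eqref{eq:cap} and \eqref{eq:kill}, $\psi_*\Psi=\Psi$. Since $\Psi$ is onto, $\psi_*$ is the identity.
\end{proof}

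\end{document}
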